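\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}

\title{Non-negative curvature and extremal subsets in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact, non-negatively curved Alexandrov space of dimension three has at most $8$ minimal and at most $27$ primitive extremal subsets. This settles the three-dimensional case of two conjectures stated by Kapovitch, Lebedeva, and Petrunin. We also determine which links and bridgeless graphs in the $3$-sphere can be extremal, extending the result of Grove and Wilking on knots.
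\end{abstract}

\maketitle

\section{Introduction}

Two conjectures stated by Kapovitch, Lebedeva, and Petrunin \cite[Lecture 9]{KLP26} predict that no non-negatively curved space has more singular strata than a cube. Precisely, a compact $m$-dimensional Alexandrov space with $\curv\geq 0$ should have at most $2^m$ minimal extremal subsets, and at most $3^m$ primitive ones. Extremal subsets were introduced by Perelman and Petrunin \cite{PP93}, who showed that a compact space has finitely many of them, and Fujioka \cite{Fuj18} bounded their number uniformly. Sharp results are available at the two ends of the range of dimensions. Adapting an argument of Danzer and Gr\"unbaum \cite{DG62}, Perelman proved that there are at most $2^m$ extremal points, and Lebedeva \cite{Leb15} showed that only flat orbifolds attain this bound. Extremal subsets of codimension one are controlled by the splitting theorem of W\"orner \cite{Wor12}. These results do not count the strata of intermediate dimension, which first appear when $m=3$. In that dimension, Grove and Wilking \cite{GW14} determined the knots in $S^3$ which can be extremal.

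Here we prove both conjectures in dimension three. The first holds in a stronger, weighted form:

\begin{maintheorem}\label{T:minimal}
Let $X$ be a compact three-dimensional Alexandrov space with $\curv\geq 0$. Let $v$, $c$, and $s$ be the numbers of its minimal extremal subsets of dimension $0$, $1$, and $2$. Then
\[
v+2c+4s\leq 8.
\]
In particular, $X$ has at most $8$ minimal extremal subsets.
\end{maintheorem}

\begin{maintheorem}\label{T:primitive}
A compact three-dimensional Alexandrov space with $\curv\geq 0$ has at most $27$ primitive extremal subsets. Equality holds if and only if it is a Euclidean rectangular box.
\end{maintheorem}

The same method describes how extremal curves can be knotted and linked. Call a finite graph \emph{bridgeless} if it is a union of simple closed curves, so that links are included. If $\Gamma\subset S^3$ is tame and bridgeless with vertices of valency at most three, let $\mathcal O(\Gamma)$ be the orbifold with underlying space $S^3$ and local group $\Z_2$ along the edges of $\Gamma$.

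\begin{maintheorem}\label{T:graphs}
A tame bridgeless graph $\Gamma\subset S^3$ is extremal for some Alexandrov metric with $\curv\geq 0$ if and only if its vertices have valency at most three and $\mathcal O(\Gamma)$ is spherical, Euclidean, or modelled on $S^2\times\R$. The metric can be chosen with $\curv\geq 1$ if and only if $\mathcal O(\Gamma)$ is spherical.
\end{maintheorem}

\begin{remark}
In dimension at most two the conjectures follow from the Gauss--Bonnet formula. We do not prove them in dimension four or higher: our arguments rely on the fact that curves have codimension two.
\end{remark}

The main idea comes from the work of Khalili Samani and Radeschi \cite{KR25} on positively curved orbit spaces of dimension three, which builds on \cite{GW14}. A cover branched along a singular cycle keeps the lower curvature bound and multiplies the singular points off the cycle. Since the number of such points is bounded, few singular graphs can occur. In \cite{KR25} the bound is that of Hsiang and Kleiner \cite{HK89}, and every cycle passes through a point to which it applies. We use Perelman's bound instead, and we have to count cycles which contain no distinguished point. These are detected by the mod $2$ homology of the cover or, when $X$ has boundary, by the fact that the boundary of the cover is disconnected. The first part of the paper develops these counting methods, together with two reductions to dimension two. The second part shows that every space is covered by one of them.

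Section \ref{S:prelim} recalls the facts we need on extremal subsets and branched covers. Sections \ref{S:surfaces} and \ref{S:covers} contain the counting methods. Theorems \ref{T:minimal}, \ref{T:primitive}, and \ref{T:graphs} are proved in Sections \ref{S:minimal}, \ref{S:primitive}, and \ref{S:graphs}, respectively. Appendix \ref{S:examples} lists spaces for which Theorem \ref{T:minimal} is sharp.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation on extremal subsets}

Alexandrov spaces are complete and finite-dimensional, and may have boundary. We write $\Sigma_p$ for the space of directions at $p$, and $DX$ for the double of $X$, which has the same lower curvature bound as $X$ \cite{Per91}.

A nonempty closed set $E\subset X$ is \emph{extremal} if the following holds. Whenever $q\in E$ is a point of $E$ nearest to some $x\notin E$, every shortest path from $q$ to $x$ makes an angle $\leq\pi/2$ with every direction at $q$. Thus a point $p$ is extremal exactly when $\diam\Sigma_p\leq\pi/2$. An extremal subset is \emph{minimal} if it contains no other extremal subset, and \emph{primitive} if it contains no other extremal subset with nonempty relative interior. The space $X$ itself is primitive.

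We use the following facts from \cite{PP93}, \cite[Section 4]{Pet07}, and \cite[Theorem 9.2]{Kap07}.
\begin{enumerate}
\item[(E1)] A compact space has finitely many extremal subsets. Unions, nonempty intersections, and connected components of extremal subsets are extremal. A nonempty boundary is extremal, and it contains every primitive extremal subset of codimension one.
\item[(E2)] Extremal subsets are invariant under the gradient flows of semiconcave functions (which at the boundary are required to be semiconcave on the double). Conversely, a closed set invariant under the flows of all the functions $d(x,\cdot)^2$ is extremal. Extremality is a local property.
\item[(E3)] If $E$ is extremal and $p\in E$ is not isolated in $E$, then the set $\Sigma_pE$ of tangent directions is extremal in $\Sigma_p$. Conversely, a closed set $E$ is extremal if, for each $p\in E$, the set $\Sigma_pE$ is extremal in $\Sigma_p$ and has at least two points.
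\item[(E4)] Removing from a primitive extremal subset all smaller extremal subsets leaves a topological manifold, and these manifolds partition $X$. A small ball about $p$ is homeomorphic to the cone over $\Sigma_p$, by a map which sends each extremal $E\ni p$ to the cone over $\Sigma_pE$.
\end{enumerate}
By (E1), a minimal extremal subset is either contained in a given extremal subset or disjoint from it.

\begin{theorem}[Perelman, Lebedeva; see \cite{Leb15}]\label{T:points}
An $m$-dimensional Alexandrov space with $\curv\geq 0$ has at most $2^m$ extremal points. If it has $2^m$, then it is isometric to the quotient of $\R^m$ by a crystallographic group.
\end{theorem}

\subsection{Extremal subsets of surfaces}

\begin{definition}
The \emph{weight} of an extremal subset of dimension at most two is $4$ if it is two-dimensional. Otherwise it is $2$ if the subset contains a simple closed curve, and $1$ if it does not.
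\end{definition}

\begin{lemma}\label{L:surface}
Let $Y$ be a compact Alexandrov space with $\curv\geq0$ and $\dim Y\leq 2$. Then every family of pairwise disjoint extremal subsets of $Y$ has total weight at most $4$. If $\curv Y\geq 1$, then $Y$ has at most three extremal points.
\end{lemma}

\begin{proof}
The claims are clear if $\dim Y\leq 1$, and the first is clear if $Y$ belongs to the family. Let $Y$ be a surface with $b$ boundary circles, $j$ interior extremal points, and $k$ extremal points on the boundary. These points have angle at most $\pi$ and $\pi/2$, respectively. The Gauss--Bonnet formula, applied to the double if $b>0$, gives
\[
2j+k\leq 4\chi(Y)\leq 8-4b.
\]
The first inequality is strict if $\curv Y\geq1$, which proves the second claim.

Each member of the family contains an extremal point or a boundary circle, and it has weight $2$ exactly when it contains a boundary circle. If $b=0$, the total weight is at most $j\leq 4$. If $b=2$, then $j=k=0$ and there are at most two members. If $b=1$, the total weight is at most $2+j\leq 4$ when some member contains $\partial Y$, and at most $j+k\leq4$ otherwise.
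\end{proof}

\subsection{Classification of the strata in dimension three}\label{SS:strata}

Let $X$ be a compact three-dimensional Alexandrov space with $\curv\geq0$. It is a topological manifold, possibly with boundary, away from finitely many interior points at which $\Sigma_p$ is homeomorphic to $\RP^2$. We call these \emph{projective points}. They are extremal, because a space with $\curv\geq1$ and diameter $>\pi/2$ is homeomorphic to a suspension \cite{Per91}.

By (E4), the union of the extremal subsets of dimension at most one consists of a finite graph, whose vertices are the extremal points, and of finitely many disjoint circles without vertices. We call the latter \emph{free circles}. All these curves are tame. By (E3), (E4), and Lemma \ref{L:surface} applied to $\Sigma_p$, every vertex has valency at most three. Gradient flows preserve the graph and fix its vertices, so each closed edge is extremal. The primitive extremal subsets of $X$ are therefore:
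\begin{itemize}
\item the extremal points;
\item the closed edges and the free circles;
\item the two-dimensional ones, called \emph{faces}, which lie in $\partial X$;
\item the space $X$.
\end{itemize}
A proper minimal extremal subset is an extremal point, a free circle, or a component of $\partial X$. Hence $v+2c+4s$ is the total weight of the proper minimal extremal subsets.

\subsection{Covers of Alexandrov spaces}\label{SS:covers}

Remove the projective points from $X$, take the universal cover, and complete it. The result is the universal cover of the ramified orientation cover of $X$, and we denote it by $\widehat X$. It is a simply connected $3$-manifold with $\curv\geq0$; see \cite{GG15} and \cite[Theorem 3.4]{HS17}, applied to $DX$ if there is boundary. The deck group $G$ acts properly and isometrically, with $\widehat X/G=X$. The only nontrivial stabilizers occur over the projective points, and each is generated by an orientation-reversing involution.

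We recall a consequence of the splitting theorem \cite[Section 10.5]{BBI01}. A space with $\curv\geq0$ and a cocompact group of isometries is a product $Y\times\R^k$ with $Y$ compact, and its isometries respect the two factors.

Now suppose that $X$ is a manifold and that $\Gamma$ is a tame graph in its interior. A finite regular cover of $X\setminus\Gamma$ carries the lifted length metric. We call its completion a \emph{cover branched along $\Gamma$}. If $X$ is a sphere or a ball and $L$ is a link, then $X_2(L)$ denotes the double cover in which all meridians act nontrivially. Every isometry of $X$ preserving $L$ lifts to $X_2(L)$.

\begin{theorem}[Grove--Wilking {\cite[Lemmas 5.2 and 5.3]{GW14}}]\label{T:GW}
Suppose that $X$ has $\curv\geq0$ and is homeomorphic to $S^3$, and let $K\subset X$ be an extremal simple closed curve. Then $X_2(K)$ is an Alexandrov space with $\curv\geq0$ and finite fundamental group.
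\end{theorem}

The spaces of directions of $X_2(K)$ along $K$ are the double covers of those of $X$, branched over the two directions of $K$. We use the Poincar\'e conjecture without further comment.

\part{Techniques for counting extremal subsets}

In this part, $X$ is a compact three-dimensional Alexandrov space with $\curv\geq0$. We either move the extremal subsets into one or two surfaces and apply Lemma \ref{L:surface}, or multiply them in a branched cover and apply Theorem \ref{T:points}.

\section{Reduction to dimension two}\label{S:surfaces}

\subsection{Spaces with boundary}

A \emph{wall} is a nonempty union of faces. The distance function from a wall is concave; see \cite[Section 6]{Per91} for the whole boundary and \cite{Wor12} in general.

\begin{proposition}\label{P:wall}
Let $F\subset X$ be a wall. A family of pairwise disjoint extremal subsets which do not meet $F$ has total weight at most $4$.
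\end{proposition}

\begin{proof}
Let $f=d(F,\cdot)$, and let $C$ be the set where $f$ is maximal. It is convex with empty interior, so it is an Alexandrov space with $\curv\geq0$ and $\dim C\leq2$.

Let $E$ belong to the family. Choose $q\in E$ minimizing $f|_E$, and $x\in F$ nearest to $q$. Then $q$ is a point of $E$ nearest to $x$, so $f$ does not increase to first order in any direction at $q$. By concavity $q\in C$, and hence $E\subset C$. As $C$ is convex, the definition shows that $E$ is extremal in $C$. Now apply Lemma \ref{L:surface}.
\end{proof}

\begin{corollary}\label{C:walls}
If $X$ has two disjoint walls, then $v+2c+4s\leq8$.
\end{corollary}

\begin{proof}
A minimal extremal subset which meets one wall is contained in it, and so misses the other.
\end{proof}

\subsection{Quotients of products}

We say that $X$ is \emph{split} if it is isometric to $(Y\times\R)/H$, where $Y$ is a compact surface with $\curv\geq0$ and $H\subset\Isom(Y)\times\Isom(\R)$ is discrete.

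\begin{proposition}\label{P:split}
If $X$ is split, then $v+2c\leq8$.
\end{proposition}

\begin{proof}
Since $Y$ is compact, $H$ acts discretely on $\R$. We obtain a projection of $X$ onto $\R/H$, which is a circle or an interval. The fiber over the image of $t$ is $X_t=Y/H_t$, where $H_t$ is the stabilizer of $t$. It has a neighborhood of the form $(Y\times(t-\epsilon,t+\epsilon))/H_t$.

If an extremal subset $E$ meets $X_t$, then $E\cap X_t$ is extremal in $X_t$. Indeed, let $x\in X_t$, and extend the function $d_{X_t}(x,\cdot)^2$ to the above neighborhood so that it does not depend on the second coordinate. The gradient flow of the extension preserves $E$ and $X_t$, and restricts on $X_t$ to the flow of the original function. The claim follows from (E2).

Suppose instead that $E$ misses $X_t$, and let $q\in E$ be nearest to $X_t$. A shortest path from $X_t$ to $q$ is tangent to the $\R$-factor. Unless $q$ lies over an endpoint of $\R/H$, this path continues beyond $q$. That produces an angle $\pi$ at $q$, contrary to extremality.

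If $\R/H$ is a circle, it follows that every extremal subset meets every fiber. Then $v=0$, and $c\leq4$ by Lemma \ref{L:surface}.

If $\R/H$ is an interval with end fibers $X_+$ and $X_-$, it follows that every extremal subset either lies in one end fiber or meets both. Consider the intersections of the extremal points and free circles with $X_+$ and $X_-$. A point contributes weight $1$. A circle contributes weight $2$ to the fiber containing it, or at least $1$ to each fiber. Applying Lemma \ref{L:surface} to $X_+$ and $X_-$ gives $v+2c\leq 4+4$.
\end{proof}

\begin{lemma}\label{L:flat}
Let $X=\R^3/\Lambda$, where $\Lambda$ is a crystallographic group whose point group $P$ preserves a proper nonzero subspace. Then $X$ is split.
\end{lemma}

\begin{proof}
The group $P$ preserves a line, on which it acts through a character $P\to\{\pm1\}$. Let $T\subset\Lambda$ be the translation lattice. The character is rational, so it occurs in $T\otimes\Q$. By Maschke's theorem there is an invariant plane $W$ spanned by vectors of $T$. The subgroup $T\cap W$ is normal in $\Lambda$, and $\R^3/(T\cap W)$ is the product of a flat torus and a line.
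\end{proof}

\section{Counting in branched covers}\label{S:covers}

\begin{lemma}\label{L:link}
Suppose that $X$ is homeomorphic to a sphere or a ball, and let $L$ be an extremal link in its interior. Let $Z$ be a cover branched along $L$ in which every meridian acts with order two. Then $Z$ has $\curv\geq0$, and the preimage of every extremal subset disjoint from $L$ is extremal.
\end{lemma}

\begin{proof}
Away from $L$ the projection is a local isometry, which gives the second statement once the first is known. By the globalization theorem \cite[Section 10.3]{BBI01}, it suffices to check the curvature bound near a point $z$ over a component $K$ of $L$.

Let $S=X$ if $X$ is a sphere, and $S=DX$ otherwise. Then $K$ is an extremal knot in the sphere $S$. Let $U$ be a small conical neighborhood of the image of $z$. Near $z$, the space $Z$ is the completion of the connected double cover of $U\setminus K$. The same is true of $S_2(K)$ near the corresponding point. Thus the two spaces are locally isometric there, and Theorem \ref{T:GW} applies.
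\end{proof}

\begin{proposition}\label{P:count}
Suppose that $X$ is homeomorphic to $S^3$. Let $L\subset X$ be an extremal link with $k\geq1$ components, and let $n$ be the number of extremal points outside $L$. Then:
\begin{enumerate}
\item $2^k n\leq 8$.
\item $k\leq4$. If $k=4$, then $X_2(L)$ is a flat manifold whose holonomy group has order at most two.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take the branched cover with deck group $H_1(X\setminus L;\Z_2)\cong\Z_2^k$. By Lemma \ref{L:link}, it has $\curv\geq0$ and at least $2^kn$ extremal points. Apply Theorem \ref{T:points}.

(2) The space $Z=X_2(L)$ is a closed orientable manifold with $\curv\geq0$. The group $H_1(Z;\Z)$ is presented by $A+A^T$, where $A$ is a Seifert matrix of $L$ \cite[Theorem 9.1]{Lic97}. Modulo $2$, this is the intersection form of a connected surface with $k$ boundary circles. Therefore
\[
\dim H_1(Z;\Z_2)=k-1.
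\]
If $\pi_1(Z)$ is finite, it acts freely on $S^3$. Its Sylow $2$-subgroups are then cyclic or generalized quaternion, so $k-1\leq2$. If $\pi_1(Z)$ is infinite, the universal cover of $Z$ splits off a line. Then either $Z$ is homeomorphic to $S^2\times S^1$ or $\RP^3\#\RP^3$, and again $k-1\leq 2$, or $Z$ is flat.

The six orientable flat $3$-manifolds have first homology $\Z^3$, $\Z\oplus\Z_2^2$, $\Z\oplus\Z_3$, $\Z\oplus\Z_2$, $\Z$, and $\Z_4^2$ \cite[Section 3.5]{Wol11}. So $k-1\leq3$, with equality only for the first two. Their holonomy groups have orders $1$ and $2$.
\end{proof}

\part{Applying the techniques to a three-dimensional space}

\section{Proof of Theorem \ref{T:minimal}}\label{S:minimal}

If $s\geq1$, some minimal extremal subset is a wall. The others are disjoint from it, and Proposition \ref{P:wall} gives $v+2c+4s\leq4+4$. If $s=c=0$, the result is Theorem \ref{T:points}. Hence we assume that $s=0$ and $c\geq1$, and we have to prove
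\begin{equation}\label{E:goal}
v+2c\leq8.
\end{equation}

Let $\widehat X$ and $G$ be as in Section \ref{SS:covers}, and let $r$ be the number of projective points. The map $\widehat X\to X$ is a local isometry away from these points. So each of the other $v-r$ extremal points lifts to $|G|$ extremal points. Free circles avoid the projective points, and lift to extremal curves without extremal points. We distinguish three situations.

\begin{proposition}
If $\widehat X$ is noncompact, then \eqref{E:goal} holds.
\end{proposition}

\begin{proof}
Write $\widehat X=Y\times\R^k$ with $Y$ compact and $k\geq1$. Translations of $\R^k$ are gradient flows of affine functions, so every extremal subset of $\widehat X$ has dimension at least $k$. Since $c\geq1$, we get $k=1$. Thus $X$ is split, and Proposition \ref{P:split} applies.
\end{proof}

\begin{proposition}
If $\widehat X$ is compact and has no boundary, then \eqref{E:goal} holds.
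\end{proposition}

\begin{proof}
Here $\widehat X$ is homeomorphic to $S^3$. Let $L$ be the preimage of the union of the free circles. It has $k\geq c$ components, so Proposition \ref{P:count} gives
\begin{equation}\label{E:closed}
c\leq k\leq4,\qquad |G|\,(v-r)\leq 2^{3-c}.
\end{equation}

\textbf{Case 1:} $r=0$. For $c=1,2,3,4$ we obtain $v\leq4,2,1,0$, respectively, and \eqref{E:goal} follows.

\textbf{Case 2:} $r\geq1$ and $c\leq3$. Each projective point has $|G|/2$ preimages, and each preimage is fixed by an orientation-reversing involution in $G$. There are at most $|G|/2$ such involutions. Each has a finite fixed set, and so at most two fixed points by Smith theory \cite[Chapter III]{Bre72}. Hence $r\leq2$. Since $|G|\geq2$, inequality \eqref{E:closed} gives $v\leq4,3,2$ for $c=1,2,3$, respectively.

\textbf{Case 3:} $r\geq1$ and $c=4$. Then $k=c$, so $G$ preserves every component of $L$. By Proposition \ref{P:count}, the manifold $Z=\widehat X_2(L)$ is flat, with holonomy of order at most two. The elements of $G$ lift to $Z$. Lifting further to $\R^3$, we obtain crystallographic groups $\Lambda_1\subset\Lambda$ with $\widehat X=\R^3/\Lambda_1$ and $X=\R^3/\Lambda$.

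The preimage of a component $K$ of $L$ is a single $\Lambda_1$-orbit of lines. Let $\ell$ be one of them. The group $\Lambda_1$ is generated by $\pi_1(Z)$ and the half-turn about $\ell$. The holonomy group of $Z$ is normal in the point group of $\Lambda_1$ and has order at most two, so it is central. Thus this point group commutes with the linear part of the half-turn, and all lines over $K$ are parallel to $\ell$.

As $\Lambda$ permutes these lines, its point group preserves their direction. By Lemma \ref{L:flat}, $X$ is split, and we conclude by Proposition \ref{P:split}.
\end{proof}

The remaining situation requires one more lemma.

\begin{lemma}\label{L:ball}
Suppose that $X$ is homeomorphic to a ball, and that all its free circles lie in $\partial X$. If $c\geq1$, then $c\leq3$ and $v+2c\leq8$.
\end{lemma}

\begin{proof}
Choose a free circle $K$ bounding a closed disk $F_1\subset\partial X$ which contains no other free circle. Let $F_2$ be the complementary closed disk. Gradient flows preserve $\partial X$ and $K$, so a flow line cannot leave $F_1$ or $F_2$. Hence both disks are walls. Proposition \ref{P:wall} shows that at most two free circles miss $F_1$, so $c\leq3$.

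If $c\geq2$, a second free circle bounds a disk in $\partial X$ disjoint from $F_1$. This disk is also a wall, and Corollary \ref{C:walls} applies.

Now let $c=1$, and suppose that $v\geq7$. No extremal point lies on $K$. So at least four of them miss one of the two disks, which after relabeling we may take to be $F_1$. At each $p\in K$, the two directions of $K$ are corners of $\Sigma_p$ with angle at most $\pi/2$. They become cone points of angle at most $\pi$ in the double of $\Sigma_p$. By (E3), $K$ is extremal in $DX$.

The cover $(DX)_2(K)$ has $\curv\geq0$ by Theorem \ref{T:GW}. It consists of four copies of $X$, glued around $K$ alternately along $F_1$ and $F_2$. Dividing by the reflection which fixes both copies of $F_2$, we obtain a space $X'$ with $\curv\geq0$, made of two copies of $X$ glued along $F_1$. It has at least eight extremal points, so it is a flat orbifold by Theorem \ref{T:points}. The isometry of $X'$ which exchanges the two copies lifts to $\R^3$ (see \cite{Lan20}). Therefore $X=\R^3/\Lambda$ for a crystallographic group $\Lambda$. This group contains reflections, because $\partial X\neq\emptyset$.

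In a flat orbifold, a point is extremal exactly when its stabilizer fixes no nonzero vector. Hence $K$ is the image of a line $\ell$, at each point of which the stabilizer has fixed set $\ell$. A mirror meeting $\ell$ transversally would contradict this. So the normal vectors of all mirrors are orthogonal to $\ell$, and they span a proper nonzero subspace invariant under the point group. Lemma \ref{L:flat} and Proposition \ref{P:split} now give $v\leq6$, a contradiction.
\end{proof}

\begin{proposition}
If $\widehat X$ is compact and has boundary, then \eqref{E:goal} holds.
\end{proposition}

\begin{proof}
By Corollary \ref{C:walls}, we may assume that $\partial X$ is connected. The components of $\partial\widehat X$ are spheres, and $\widehat X$ is a ball if there is only one.

\textbf{Case 1:} $\partial\widehat X$ is disconnected, or $\widehat X$ is a ball with a free circle $K$ in its interior. Put $Z=\widehat X$ in the first situation, and $Z=\widehat X_2(K)$ in the second. In the second, the boundary sphere lifts to two disjoint spheres. Thus, by Lemma \ref{L:link}, $Z$ is always a compact space with $\curv\geq0$ and at least two boundary components $B$ and $B'$.

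The map $Z\to X$ is a local isometry near $B$, and restricts to a covering $B\to\partial X$. So the extremal points and free circles contained in $\partial X$ lift to disjoint extremal points and circles in $B$. These miss the wall $B'$, and have total weight at most $4$ by Proposition \ref{P:wall}. The remaining minimal extremal subsets of $X$ miss the wall $\partial X$, so they too have total weight at most $4$.

\textbf{Case 2:} $\widehat X$ is a ball, all of whose free circles lie in the boundary. Let $\hat v$ and $\hat c\geq c$ be the numbers of its extremal points and free circles. Lemma \ref{L:ball} gives $\hat c\leq3$ and $\hat v+2\hat c\leq8$. If $G$ is trivial, we are done.

Otherwise $|G|=2$, since $G$ acts freely on the sphere $\partial\widehat X$. The fixed set of the involution is finite and $\Z_2$-acyclic, so $r=1$. Therefore
\[
v+2c\leq 1+\frac{\hat v}{2}+2\hat c\leq 5+\hat c\leq8.\qedhere
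\]
\end{proof}

This completes the proof of Theorem \ref{T:minimal}.

\section{Proof of Theorem \ref{T:primitive}}\label{S:primitive}

Let $e$ and $f$ be the numbers of edges and faces of $X$. By Section \ref{SS:strata}, the number of primitive extremal subsets is
\[
N=v+c+e+f+1.
\]
Each edge has two ends, and each vertex has valency at most three. Hence $2e\leq3v$.

W\"orner's theorem \cite{Wor12} states that a compact $m$-dimensional space with $\curv\geq0$ and more than $m+1$ faces is a nontrivial metric product. So if $f\geq5$, then $X=Y\times J$ with $\dim Y=2$ and $\dim J=1$. The faces of $X$ are the products of a face of one factor with the other factor.

The space $J$ has at most two faces. By the inequality $2j+k\leq4\chi(Y)$ in the proof of Lemma \ref{L:surface}, the surface $Y$ has at most four. If it has four, then $Y$ is a disk with four corners and equality holds in the Gauss--Bonnet formula, so $Y$ is a flat rectangle. We conclude that $f\leq6$, with equality only for a rectangular box.

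Theorem \ref{T:minimal} now gives
\[
N\leq \tfrac52\,v+c+7\leq\tfrac52\,(v+2c)+7\leq27.
\]
Equality forces $f=6$. Conversely, a box has $8+12+6+1=27$ primitive extremal subsets. \qed

\section{Proof of Theorem \ref{T:graphs}}\label{S:graphs}

We first extend Lemma \ref{L:link} from links to graphs, by iterating double covers as in \cite{KR25}.

\begin{lemma}\label{L:graph}
Suppose that $X$ has $\curv\geq0$ and is homeomorphic to $S^3$, and let $\Gamma\subset X$ be a bridgeless extremal graph. Let $Z$ be the cover branched along $\Gamma$ with deck group $H_1(X\setminus\Gamma;\Z_2)$. Then $Z$ is a closed manifold with $\curv\geq0$, and $Z\to\mathcal O(\Gamma)$ is an orbifold covering.
\end{lemma}

\begin{proof}
By Section \ref{SS:strata}, the vertices of $\Gamma$ have valency at most three, and every simple closed curve in $\Gamma$ is extremal. Linking numbers identify the deck group with the dual of $H_1(\Gamma;\Z_2)$. Since every edge lies on a cycle, every meridian is nonzero. The three meridians at a trivalent vertex add up to zero, so they generate $\Z_2^2$. Thus the local groups of $\mathcal O(\Gamma)$ inject into the deck group, and $Z$ is a manifold covering $\mathcal O(\Gamma)$.

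It remains to check the curvature bound near a point over $p\in\Gamma$. If $p$ is not trivalent, then $Z$ is locally isometric there to $X_2(K)$, for any simple closed curve $K\subset\Gamma$ through $p$. In this case Theorem \ref{T:GW} applies.

Suppose that three branches $e_1,e_2,e_3$ meet at $p$. Since their meridians generate $\Z_2^2$, some mod $2$ cycle contains $e_1$ and $e_2$ but not $e_3$. Its component $K$ through $p$ is a simple closed curve. Follow a cycle containing $e_3$, starting from $p$ along $e_3$, until it first meets $K$ again. This happens at a point other than $p$, because the cycle returns through $e_1$ or $e_2$. The two lifts of the resulting arc form a simple closed curve $K'$ in $X_2(K)$.

At each of its points, $K'$ has two tangent directions. Near each of them, the space of directions is locally isometric to that of $X$ near a direction of $\Gamma$. So both are extremal points, and $K'$ is extremal by (E3).

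By Theorem \ref{T:GW}, the universal cover $S$ of $X_2(K)$ is a sphere with $\curv\geq0$. Let $K''\subset S$ be a component of the preimage of $K'$. A second application of Theorem \ref{T:GW} shows that $S_2(K'')$ has $\curv\geq0$. Near a point of $K''$ over $p$, this space is the $\Z_2^2$-cover of a neighborhood of $p$ branched along $e_1\cup e_2\cup e_3$. Hence it is locally isometric there to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:graphs}]
Suppose that $\Gamma$ is extremal for a metric $X$ on $S^3$ with $\curv\geq0$. The bound on the valency was obtained in Section \ref{SS:strata}. Let $\widetilde Z$ be the universal cover of the manifold $Z$ in Lemma \ref{L:graph}. Then $H=\pi_1^{\mathrm{orb}}(\mathcal O(\Gamma))$ acts on $\widetilde Z$ properly and isometrically, with quotient $X$. By the splitting theorem there are three possibilities.
\begin{itemize}
\item $\widetilde Z$ is compact. Then $\mathcal O(\Gamma)$ is the quotient of $S^3$ by a finite group. The action can be taken to be smooth, since $\Gamma$ is tame. It is conjugate to an orthogonal action by \cite{DL09}, so $\mathcal O(\Gamma)$ is spherical.
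\item $\widetilde Z=Y\times\R$, with $Y$ homeomorphic to $S^2$. The action of the compact group $\Isom(Y)$ is topologically conjugate to an orthogonal action \cite{Ker41}. So $\mathcal O(\Gamma)$ is modelled on $S^2\times\R$.
\item $\widetilde Z=\R^3$, and $\mathcal O(\Gamma)$ is Euclidean.
\end{itemize}
In the last two cases an open subset of $X$ is a metric product with an interval. Hence only the first can occur if $\curv X\geq1$.

Conversely, a geometric structure of one of the three types makes $S^3$ an Alexandrov space with $\curv\geq0$, and with $\curv\geq1$ in the spherical case. The singular set $\Gamma$ is extremal, being the image of a union of fixed point sets \cite{PP93}.
\end{proof}

\appendix
\section{List of spaces attaining the bound}\label{S:examples}

Table \ref{Ta:examples} gives spaces with $v+2c+4s=8$. They show that none of the three coefficients in Theorem \ref{T:minimal} can be increased. Here $I=[-1,1]$, the space $Q$ is a flat rectangle, and $D=(S^1\times I)/\pm1$ is a flat disk with two cone points of angle $\pi$ and geodesic boundary.

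\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$X$ & $v$ & $c$ & $s$\\\hline\hline
$Q\times I$ or $T^3/\pm1$ & $8$ & $0$ & $0$\\\hline
$D\times I$ & $4$ & $2$ & $0$\\\hline
$Q\times S^1$ or $DQ\times S^1$ & $0$ & $4$ & $0$\\\hline
$(T^2\times I)/\pm1$ & $4$ & $0$ & $1$\\\hline
$D\times S^1$ & $0$ & $2$ & $1$\\\hline
$S^2\times I$ & $0$ & $0$ & $2$\\\hline
\end{tabular}
\medskip
\caption{Spaces for which Theorem \ref{T:minimal} is sharp. The double of $Q$ is denoted by $DQ$.}
\label{Ta:examples}
\end{table}

\begin{thebibliography}{99}

\bibitem{Bre72}
G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, New York, 1972.

\bibitem{BBI01}
D. Burago, Y. Burago, S. Ivanov, \emph{A Course in Metric Geometry}, American Mathematical Society, Providence, 2001.

\bibitem{DG62}
L. Danzer, B. Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H{o}s und von V. L. Klee}, Math. Z. {\bf 79} (1962), 95--99.

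\bibitem{DL09}
J. Dinkelbach, B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric $3$-manifolds}, Geom. Topol. {\bf 13} (2009), 1129--1173.

\bibitem{Fuj18}
T. Fujioka, \emph{Uniform boundedness on extremal subsets in Alexandrov spaces}, arXiv preprint, 2018.

\bibitem{GG15}
F. Galaz-Garc\'ia, L. Guijarro, \emph{On three-dimensional Alexandrov spaces}, Int. Math. Res. Not. (2015), 5560--5576.

\bibitem{GW14}
K. Grove, B. Wilking, \emph{A knot characterization and $1$-connected nonnegatively curved $4$-manifolds with circle symmetry}, Geom. Topol. {\bf 18} (2014), 3091--3110.

\bibitem{HS17}
J. Harvey, C. Searle, \emph{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. {\bf 27} (2017), 1636--1666.

\bibitem{HK89}
W.-Y. Hsiang, B. Kleiner, \emph{On the topology of positively curved $4$-manifolds with symmetry}, J. Differential Geom. {\bf 29} (1989), 615--621.

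\bibitem{Kap07}
V. Kapovitch, \emph{Perelman's stability theorem}, Surveys in Differential Geometry XI, International Press, 2007, 103--136.

\bibitem{KLP26}
V. Kapovitch, N. Lebedeva, A. Petrunin, \emph{Lectures on Alexandrov spaces with curvature bounded below}, arXiv:2607.12842.

\bibitem{Ker41}
B. de Ker\'ekj\'art\'o, \emph{Sur les groupes compacts de transformations topologiques des surfaces}, Acta Math. {\bf 74} (1941), 129--173.

\bibitem{KR25}
E. Khalili Samani, M. Radeschi, \emph{Positive curvature and rational ellipticity in cohomogeneity three}, arXiv preprint, 2025.

\bibitem{Lan20}
C. Lange, \emph{Orbifolds from a metric viewpoint}, Geom. Dedicata {\bf 209} (2020), 43--57.

\bibitem{Leb15}
N. Lebedeva, \emph{Alexandrov spaces with maximal number of extremal points}, Geom. Topol. {\bf 19} (2015), 1493--1521.

\bibitem{Lic97}
W. B. R. Lickorish, \emph{An Introduction to Knot Theory}, Springer, New York, 1997.

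\bibitem{Per91}
G. Perelman, \emph{Alexandrov spaces with curvatures bounded from below II}, preprint, 1991.

\bibitem{PP93}
G. Perelman, A. Petrunin, \emph{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, St. Petersburg Math. J. {\bf 5} (1994), 215--227.

\bibitem{Pet07}
A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry XI, International Press, 2007, 137--201.

\bibitem{Wol11}
J. A. Wolf, \emph{Spaces of Constant Curvature}, sixth edition, AMS Chelsea Publishing, Providence, 2011.

\bibitem{Wor12}
A. W\"orner, \emph{A splitting theorem for nonnegatively curved Alexandrov spaces}, Geom. Topol. {\bf 16} (2012), 2391--2426.

\end{thebibliography}

\end{document}
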